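\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Fractional integrals along binary quadratic forms]
{A short proof of the bounds for discrete fractional integrals along binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the sharp $l^p$ estimates of Temur and Sert for discrete fractional integrals whose phase is a binary quadratic form of nonsquare discriminant. One argument covers definite and indefinite forms, and it needs nothing from number theory beyond greatest common divisors and the divisor bound. It also lowers the dependence on the discriminant to an arbitrarily small power, and shows that the range of exponents is sharp for every such form.
\end{abstract}

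\maketitle

\section{Introduction}

A polynomial map $P:\Z^{h+l}\to\Z^l$ and an exponent $\lambda>0$ determine the discrete fractional integral
\[
\I_\lambda f(n)=\sum_{m\in\Z^h_*}\frac{f(P(m,n))}{|m|^{\lambda h}},
\qquad \Z^h_*=\Z^h\setminus\{0\},
\]
which acts on functions $f:\Z^l\to\mathbb{C}$. The map $P$ is known as its phase polynomial.

Most of the literature on these operators and their singular and maximal relatives assumes some translation invariance of the phase. It goes back to Arkhipov and Oskolkov \cite{ao} and to Bourgain \cite{jb}. The model phase $n-m^2$ was settled by Stein and Wainger \cite{sw,sw2}, Oberlin \cite{ob}, and Ionescu and Wainger \cite{iw}, and paraboloids in higher dimensions were treated by Pierce \cite{lbp}. Temur and Sert \cite{ts} left this setting by taking $h=l=1$ and an integral binary quadratic form
\[
q(m,n)=am^2+bmn+cn^2,\qquad \Delta=b^2-4ac,
\]
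as the phase. Temur \cite{t} later extended their estimates to quadratic polynomials in two variables, using the bounds of \cite{ts} as an input.

We prove the following statement. Since a negative integer is not a square, it contains both Theorem 1 of \cite{ts}, on definite forms, and Theorem 2 of \cite{ts}, on indefinite forms.

\begin{theorem}\label{main}
Let $q$ be an integral binary quadratic form whose discriminant $\Delta$ is not a perfect square. If $1\le p\le\infty$ and $\lambda>1-p^{-1}$, then for every $\varepsilon>0$ the operator
\[
\I_\lambda f(n)=\sum_{m\in\Z_*}\frac{f(q(m,n))}{|m|^{\lambda}}
\]
obeys the estimate
\begin{equation}\label{est}
\|\I_\lambda f\|_p\le C_{p,\lambda,\varepsilon}\,|\Delta|^{\varepsilon}\,\|f\|_p,
\qquad f\in l^p(\Z).
\end{equation}
For each such $q$ the range of $\lambda$ is sharp, as follows.

If $p=1$, there is $f\in l^1(\Z)$ such that $\|\I_{\log^r}f\|_1=\infty$ for all $r\in\mathbb{N}$, where
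\[
\I_{\log^r}f(n)=\sum_{m\in\Z_*}\frac{f(q(m,n))}{\log^r(1+|m|)}.
\]

If $1<p\le\infty$ and $\lambda=1-p^{-1}$, there is $f\in l^p(\Z)$ with $\|\I_\lambda f\|_p=\infty$.
\end{theorem}

This is slightly more than is proved in \cite{ts}. There the constant for $p=1$ is $C_\lambda|\Delta|^{(1+\lambda)/2}$, and sharpness is shown for particular forms.

The proof in \cite{ts} rests on Gauss's correspondence between representations and equivalent forms, on Pall's count of square roots modulo prime powers, and, for indefinite forms, on the description of automorphs through Pell's equation. Its counterexamples for $p=1$ use Jacobi's two-square theorem and the class number of discriminant $8$. We need none of these. If $y^2-\Delta x^2=N$ has a coprime solution, then its left side splits into linear factors modulo $N$. So each solution singles out a divisor of $N$, and at most ten solutions of comparable size can single out the same divisor. The sign of $\Delta$ plays no part in this.

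From \cite{ts} we keep the reduction to a weighted count of representations, the use of H\"older's inequality, and the examples for $p>1$. Our Lemma \ref{gap} is an algebraic version of Lemmas 1 and 2 of that paper. Bounds like the one in Lemma \ref{count} are classical and go back at least to Estermann \cite{es}, so we claim nothing for its statement. Two recent proofs are those of Demeter \cite[Lemma 2.2]{de}, who treats the definite case by counting square roots prime by prime, and of Lobsenz and Phillips \cite[Section 3]{lp}, who treat the indefinite case with ideals and units. Attaching a square root of $\Delta$ to a coprime solution is Gauss's idea, and testing by a congruence whether two solutions differ by a unit is standard; see Nagell \cite{na}. Our saving comes from fixing a single square root and never having to count roots, ideals or classes. Lemma \ref{many} uses the familiar device of multiplying quadratic integers with all choices of sign; compare \cite{cg}. All the steps are proved below.

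Section 2 fixes notation and completes the square. Section 3 compares the size of a solution with its first coordinate, and Section 4 counts solutions from above and from below. Theorem \ref{main} is deduced in Section 5.

\section{Preliminaries}

Throughout, $\Delta$ is not a perfect square. In particular $a$, $c$ and $\Delta$ are nonzero. We write $d(N)$ for the number of positive divisors of an integer $N\neq0$, and recall the divisor bound
\begin{equation}\label{div}
d(N)\le C_\delta|N|^\delta,\qquad \delta>0.
\end{equation}
Indeed, $d(N)|N|^{-\delta}$ is the product of $(v+1)\ell^{-v\delta}$ over the prime powers $\ell^v$ exactly dividing $N$. The factors with $\ell^\delta\ge2$ are at most $1$, and each of the boundedly many others is at most $\sup_v(v+1)2^{-v\delta}$.

For integers $k$ and $N$ put
\begin{align*}
A_k&=\{(m,n)\in\Z_*\times\Z:\ q(m,n)=k\},\\
S_N&=\{(x,y)\in\Z^2:\ x\ge1,\ y\ge0,\ y^2-\Delta x^2=N\}.
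\end{align*}
The set $S_0$ is empty because $\Delta$ is not a square. By the identity
\begin{equation}\label{square}
4c\,q(m,n)=(bm+2cn)^2-\Delta m^2,
\end{equation}
the map $(m,n)\mapsto(|m|,|bm+2cn|)$ sends $A_k$ into $S_{4ck}$, and it is at most four-to-one. Hence for $\mu>0$,
\begin{equation}\label{reduce}
\sum_{(m,n)\in A_k}|m|^{-\mu}\le4\sum_{(x,y)\in S_{4ck}}x^{-\mu}.
\end{equation}

To a point $(x,y)\in S_N$ we attach the real or complex numbers
\[
z=y+x\sqrt\Delta,\qquad \bar z=y-x\sqrt\Delta,
\]
so that $z\bar z=N$. Since $\sqrt\Delta\notin\mathbb{Q}$, the number $z$ determines the point. We write $|z|$ for its ordinary absolute value.

\section{Geometry of the representations}

The first lemma says that, apart from one point, $x$ is large whenever $|z|$ or $|N|$ is large.

\begin{lemma}\label{gap}
With at most one exception, the points of $S_N$ satisfy
\[
|N|^{1/2}\le|z|\le2|\Delta|x^2.
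\]
\end{lemma}

\begin{proof}
As $x,y\ge0$, we have $|\bar z|\le|z|$, which gives the first inequality. A point of $S_N$ is determined by either of its coordinates. Let $(x_0,y_0)$ be the point with the least first coordinate. Any other point $(x,y)$ has $x>x_0$ and $|y-y_0|\ge1$, so
\[
y\le y+y_0\le|y^2-y_0^2|=|\Delta|(x^2-x_0^2)\le|\Delta|x^2.
\]
Therefore $|z|\le y+x|\Delta|^{1/2}\le2|\Delta|x^2$.
\end{proof}

\section{Arithmetic of the representations}

We first show that few points of $S_N$ have comparable size.

\begin{lemma}\label{count}
Let $N\neq0$ and $H>0$. At most $10\,d(N)^2$ points of $S_N$ satisfy $H\le|z|<2H$.
\end{lemma}

\begin{proof}
If $g=\gcd(x,y)$, then $g^2\mid N$, so $g$ takes at most $d(N)$ values. Dividing by $g$ gives a point of $S_{N/g^2}$ with coprime coordinates and replaces $H$ by $H/g$. Since $d(N/g^2)\le d(N)$, it is enough to show that, for all $N$ and $H$, at most $10\,d(N)$ of the points in question have coprime coordinates.

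Suppose there is such a point $(x_0,y_0)$. A prime dividing $x_0$ and $N$ would divide $y_0$, so $x_0$ is invertible modulo $N$. Fix an integer $\rho\equiv y_0x_0^{-1}\pmod N$. Then $\rho^2\equiv\Delta\pmod N$, and every $(x,y)\in S_N$ satisfies
\[
(y-\rho x)(y+\rho x)\equiv0\pmod N.
\]
Label $(x,y)$ with the divisor $e=\gcd(y-\rho x,N)$. Then $e$ divides $y-\rho x$, and $N/e$ divides $y+\rho x$. So if $(x,y)$ and $(x',y')$ have the same label, $N$ divides both terms on the left of
\[
(y-\rho x)(y'+\rho x')+(y+\rho x)(y'-\rho x')\equiv2(yy'-\Delta xx')\pmod N.
\]
It follows that
\[
t=\frac{z}{z'}+\frac{z'}{z}=\frac{z\bar z'+z'\bar z}{N}=\frac{2(yy'-\Delta xx')}{N}
\]
is an integer. If $|z|$ and $|z'|$ both lie in $[H,2H)$, then $|t|<2+\frac12$, which leaves five values of $t$. Once $z'$ is fixed, each value of $t$ allows at most two values of $z$. Thus each of the $d(N)$ labels is carried by at most ten points with $H\le|z|<2H$.
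\end{proof}

In the other direction, some integers have many small representations. This is needed only for sharpness.

\begin{lemma}\label{many}
For every $s\in\mathbb{N}$ there is an integer $k_s$ such that $A_{k_s}$ contains $2^s$ points $(m,n)$ with $\log(1+|m|)\le C_qs^2$.
\end{lemma}

\begin{proof}
For each of the $2^s$ choices of signs define integers $x,y$ by
\[
y+x\sqrt\Delta=\prod_{j=1}^s\bigl(1\pm3^j\sqrt\Delta\bigr).
\]
These products are distinct. For suppose that two choices first differ at the index $j$ and give the same product. Cancelling the first $j-1$ factors and reducing modulo $3^{j+1}$ in $\Z[\sqrt\Delta]$ gives $1+3^j\sqrt\Delta\equiv1-3^j\sqrt\Delta$. This says that $3^{j+1}$ divides $2\cdot3^j$, which is false.

Each product has $x\equiv\pm3\pmod 9$, so $x\ne0$, and expanding it shows that $|x|\le(1+3^s|\Delta|)^s$. The points $(m,n)=(2cx,\,y-bx)$ are therefore distinct, have $m\neq0$, and obey the stated bound. By \eqref{square} they all represent the same integer
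\[
k_s=c(y^2-\Delta x^2)=c\prod_{j=1}^s(1-9^j\Delta).\qedhere
\]
\end{proof}

\section{The case of definite and indefinite forms}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=\infty$ the estimate \eqref{est} holds because $\sum_{m\ne0}|m|^{-\lambda}$ converges when $\lambda>1$.

For finite $p$ we first bound the sums in \eqref{reduce}. Let $\mu>0$ and $N\neq0$. The exceptional point of Lemma \ref{gap} contributes at most $1$. Every other point of $S_N$ satisfies $x^{-\mu}\le(2|\Delta|)^{\mu/2}|z|^{-\mu/2}$, and lies in one of the ranges $H\le|z|<2H$ with $H=2^j|N|^{1/2}$, $j\ge0$. Lemma \ref{count} now gives
\begin{align*}
\sum_{(x,y)\in S_N}x^{-\mu}
&\le1+(2|\Delta|)^{\mu/2}\sum_{j\ge0}10\,d(N)^2\bigl(2^j|N|^{1/2}\bigr)^{-\mu/2}\\
&=1+C_\mu|\Delta|^{\mu/2}\,d(N)^2|N|^{-\mu/4}.
\end{align*}
By \eqref{div} with $\delta=\mu/8$, the factor $d(N)^2|N|^{-\mu/4}$ is bounded in terms of $\mu$ alone. Since $S_0$ is empty, \eqref{reduce} yields
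\begin{equation}\label{key}
\sum_{(m,n)\in A_k}|m|^{-\mu}\le C_\mu|\Delta|^{\mu/2}\qquad\text{for all }k\in\Z.
\end{equation}

Now let $1\le p<\infty$, and let $p'$ be the dual exponent. Choose $0<\mu\le\varepsilon$ so small that $\lambda-\mu/p>1-p^{-1}$. Then $w(m)=|m|^{\mu/p-\lambda}$ belongs to $l^{p'}(\Z_*)$. We apply H\"older's inequality in $m$, group the pairs $(m,n)$ by the value of $q$, and use \eqref{key}:
\begin{align*}
\|\I_\lambda f\|_p^p
&\le\|w\|_{p'}^p\sum_{n\in\Z}\sum_{m\in\Z_*}\frac{|f(q(m,n))|^p}{|m|^{\mu}}\\
&=\|w\|_{p'}^p\sum_{k\in\Z}|f(k)|^p\sum_{(m,n)\in A_k}|m|^{-\mu}
\le C_{p,\lambda,\mu}|\Delta|^{\mu/2}\|f\|_p^p.
\end{align*}
This proves \eqref{est}.

It remains to prove sharpness. For $p=\infty$ take $f\equiv1$, for which $\I_1f$ is infinite everywhere.

For $p=1$ take $f=\sum_{s\ge1}s^{-2}\mathbf{1}_{\{k_s\}}\in l^1(\Z)$, with $k_s$ as in Lemma \ref{many}. Then for every $r\in\mathbb{N}$,
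\[
\|\I_{\log^r}f\|_1=\sum_{s\ge1}s^{-2}\sum_{(m,n)\in A_{k_s}}\frac1{\log^r(1+|m|)}
\ge\sum_{s\ge1}\frac{2^s}{s^2(C_qs^2)^r}=\infty.
\]

For $1<p<\infty$ let $f(aj^2)=j^{-1/p}/\log j$ for integers $j\ge2$, and let $f$ vanish elsewhere. Then $f\in l^p(\Z)$, while $q(m,0)=am^2$ gives
\[
\I_{1-p^{-1}}f(0)=2\sum_{j\ge2}\frac1{j\log j}=\infty.\qedhere
\]
\end{proof}

\end{document}
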